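\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Nm}{\mathbf N}
\newcommand{\ee}{\mathbf e}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\diam#1{\langle#1\rangle}

\begin{document}
\title[Tamagawa numbers and a Wieferich criterion]{Tamagawa numbers and a Wieferich criterion for torsion points on elliptic curves over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
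Let $E$ be an elliptic curve over a number field of degree $d$ with a rational point of order $N$. From the Tamagawa numbers of $E$ and the norms of its bad primes we form $\varphi(N)/2$ integers. We prove that they satisfy congruences of Wieferich type modulo $\ell^k$, for small primes $\ell$ and $k$ almost as large as $N/d$. We deduce that $N\ll_\varepsilon d^{1+\varepsilon}+(d^2h)^{1/3+\varepsilon}$, where $h$ is the height of $j(E)$. The classical bound of this kind, $N\ll d(h+\log 2d)$, is linear in $h$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$ of degree $d$, and let $P\in E(K)$ be a point of order $N\geq5$. For a finite prime $v$ of $K$, write $\Nm v$ for its norm and $c_v$ for the Tamagawa number of $E$ at $v$, and put $c_E=\prod_v c_v$.

A torsion point of large order forces large Tamagawa numbers. This was studied by Lorenzini \cite{lor} and Krumm \cite{kru}, and Najman \cite{naj} proved that the $13$-adic valuation of $c_E$ is positive and even when $N=13$ and $d=2$. The basic mechanism is that $P$ cannot lie on the identity component at a prime of small norm, and it works once $N$ is exponentially large in $d$. The same mechanism is the first step in Merel's uniform bound for $N$ \cite{mer} and in its recent new proof \cite{yap}. It is the reason why the bounds of Merel, Oesterl\'e and Parent \cite{mer,par} are at least exponential in $d$.

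One expects $N\ll_\varepsilon d^{1+\varepsilon}$; see \cite{cp} for curves with complex multiplication and \cite{ds} for conditional results. The published bounds that are polynomial in $d$ all depend on the curve. Hindry and Silverman \cite{hs} proved $N\ll d\log 2d$ when $j(E)$ is integral. Petsche \cite{pet} gave a bound in terms of $d$ and the Szpiro ratio. David \cite{dav} proved
\begin{equation}\label{david}
N\ll d(h+\log 2d),
\end{equation}
where $h$ is the absolute logarithmic height of $j(E)$.

In this note we study the Tamagawa numbers when $N$ is only slightly larger than $d$. Let $G=(\Z/N\Z)^\times/\{\pm1\}$. If $E$ has split multiplicative reduction at $v$, number the components of the special fibre consecutively by $\Z/c_v\Z$. We say that $v$ has \emph{type} $r\in G$ if $N\mid c_v$ and $P$ lies on the component $\pm rc_v/N$. Define
$$n_r=\prod_{v\text{ of type }r}(\Nm v)^{c_v/N}\qquad(r\in G).$$
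In the situation of \cite{naj}, the Galois conjugate of $(E,P)$ is $(E,5P)$, so that $n_r=n_{5r}$. In general there is no such symmetry, but we show that there are very strong congruences. Let $\log_\ell$ be the $\ell$-adic logarithm with $\log_\ell\ell=0$.

\begin{theorem}\label{wief}
Suppose that $N\not\equiv2\pmod4$. Let $\ell\nmid N$ be a prime and let $k\geq1$. Then
$$\log_\ell n_r\equiv\log_\ell n_{\ell r}\pmod{\ell^k}$$
holds for all $r\in G$, with
$$O\Big(\frac N{\varphi(N)}\Big(\ell dk+\sqrt{\ell dN\log N}\Big)\Big)$$
exceptions. The implied constant is absolute.
\end{theorem}

For odd $\ell\nmid n_rn_{\ell r}$, the congruence says that $(n_r/n_{\ell r})^{\ell-1}\equiv1\pmod{\ell^k}$. If $N$ is prime, $N/(d\log N)$ is large and $\ell=3$, it holds for $99\%$ of all $r$ with $k$ a constant times $N/d$. Like Wieferich's criterion, this is a condition that a counterexample to the conjecture must satisfy, and it forces the counterexample to be large.

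\begin{theorem}\label{main}
Let $\dd$ be the denominator ideal of $j(E)$ and let $0<\varepsilon<1$. If $d\leq N^{1-\varepsilon}$ and $N$ is large enough in terms of $\varepsilon$, then
$$\log\Nm\dd\gg_\varepsilon N^{3-\varepsilon}/d.$$
Consequently, for all $K$, $E$ and $P$,
$$N\ll_\varepsilon d^{1+\varepsilon}+(d\log\Nm\dd)^{1/3+\varepsilon}\leq d^{1+\varepsilon}+(d^2h)^{1/3+\varepsilon}.$$
\end{theorem}

Up to $\varepsilon$, this replaces the term $dh$ in \eqref{david} by $d^{2/3}h^{1/3}$, and it uses only the non-archimedean part of the height. It falls short of the conjecture, since the bound still depends on $E$.

Here is the idea behind Theorem \ref{wief}. The Eichler--Shimura relation produces from $(E,P)$ a rational divisor $Z$ on $X_1(N)$ which has $O(\ell d)$ points and vanishes modulo $\ell$. Integrating products of two Eisenstein series of weight one $\ell$-adically along $Z$ gives a bilinear form in about $N/2$ variables. A global computation shows that this form is diagonal, with entries essentially $\log_\ell(n_r/n_{\ell r})$. A local computation shows that its rank modulo $\ell^k$ is at most about $\ell dk$.

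The ingredients are known. The operator defining $Z$ is the usual tool for killing rational torsion in modular Jacobians, as in \cite{ds}. The global computation is Chabauty's method, applied through theorems of Borisov--Gunnells \cite{bg} and Kato \cite{kato}. Proposition \ref{runge} combines Runge's method, as used by Bilu and Parent \cite{bp}, with the averaging of local heights in \cite{hs}. What is new, as far as we know, is the comparison of the two descriptions of the bilinear form.

\section{Elliptic curves with a point of order $N$}

We write $\ee(\alpha)=\exp(2\pi i\alpha)$. Let $B_1,B_2$ be the Bernoulli polynomials on $[0,1)$, extended periodically, so that $B_2(\alpha)=\sum_{k\neq0}\ee(k\alpha)/2\pi^2k^2$. For a function $F$ on $\Z/N\Z$ put $\widehat F(\xi)=N^{-1}\sum_aF(a)\ee(-a\xi/N)$.

For each place $v$ of $K$, let $\|\cdot\|_v$ be the absolute value normalized as in the product formula. Let $\lambda_v$ be the corresponding N\'eron function \cite[Chapter VI]{sil2}. Then $\sum_v\lambda_v(aP)=0$ for $0\neq a\in\Z/N\Z$.

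Suppose that $v$ is archimedean or $\|j(E)\|_v>1$. Then $E=\Gm/q^\Z$ over $\overline{K_v}$, where in the archimedean case we take $q=\ee(\tau)$ with $\Im\tau\geq\sqrt3/2$. Put $y_v=-\log\|q\|_v$. A nonzero point represented by $u$, with $\|u\|_v=\|q\|_v^\alpha$ and $0\leq\alpha<1$, satisfies
\begin{equation}\label{neron}
\lambda_v(u)=\frac{y_v}2B_2(\alpha)-\sum_{n\geq0}\log\|1-q^nu\|_v-\sum_{n\geq1}\log\|1-q^n/u\|_v
\end{equation}
by \cite[Theorems VI.3.4 and VI.4.2]{sil2}. For the point $P$ we have $\alpha=b_v/N$. We call $b_v\in\Z/N\Z$ the \emph{position} of $P$ at $v$; it is defined up to sign. At all other places put $y_v=0$ and $b_v=0$.

If $v$ is finite and $2b_v\neq0$, then $E$ has split multiplicative reduction at $v$ \cite[Corollary V.5.4]{sil2}. So a finite place has type $r$ exactly when $b_v=\pm r$, and
\begin{equation}\label{nr}
\sum_{v\nmid\infty,\ b_v=\pm r}y_v=N\log n_r.
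\end{equation}
Define $R_v(0)=0$ and
$$R_v(a)=\lambda_v(aP)-\frac{y_v}2B_2(ab_v/N)\quad(a\neq0),\qquad R=\sum_vR_v.$$

\begin{lemma}\label{rem}
If $v$ is finite, then $R_v(a)$ depends only on the order of $a$. There is an absolute constant $C_1$ such that $\widehat R(\xi)\geq-C_1d\log N/N$ for all $\xi$. Moreover $\sum_\xi|\widehat R(\xi)|\leq2C_1d\log N$.
\end{lemma}

\begin{proof}
Each $R_v$ is real and even, so $\widehat{R_v}$ is real. The last claim follows from the second, because $\sum_\xi\widehat R(\xi)=R(0)=0$. We treat the two kinds of places separately.

\smallskip
\noindent\textsc{Case 1: $v$ lies over a prime $p$.}\\
Pass to an extension of $K_v$ over which the reduction is good or split multiplicative. By \eqref{neron} and \cite[Theorem VI.4.1]{sil2}, $R_v(a)$ vanishes unless $aP$ lies in the formal group, and then it is $-\log\|z(aP)\|_v$ for a parameter $z$. This is unchanged when $a$ is multiplied by a unit. A torsion point of the formal group has order $p^n$ and satisfies $\|z\|_v\geq\|p\|_v^{1/\varphi(p^n)}$ \cite[Theorem IV.6.1]{sil1}. Hence $\sum_a|R_v(a)|\leq-\log\|N\|_v$. So the finite places together contribute at most $d\log N/N$ to $|\widehat R(\xi)|$.

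\smallskip
\noindent\textsc{Case 2: $v$ is archimedean.}\\
Write $u=\ee(\beta+\alpha\tau)$. Expanding the logarithms in \eqref{neron} shows that, for $a\ne0$, the number $R_v(a)/[K_v:\mathbb R]$ is the value at $aP$ of $\sum_{k\geq1}H_k/k$, where
$$H_k=\Re\frac{u^k+(q/u)^k}{1-q^k}=\sum_{n\in\Z}\frac{k\Im\tau}{\pi|k\tau-n|^2}\cos2\pi(k\beta+n\alpha).$$
The terms with $k>N^2$ contribute $O(1/N)$ at $aP$. Indeed, if $\alpha\neq0$ then $H_k\ll\exp(-k/N)$. If $\alpha=0$, then $u\neq1$ is an $N$-th root of unity and $H_k=\Re u^k+O(|q|^k)$, so we can sum by parts.

The function $\sum_{k\leq N^2}H_k/k$ has nonnegative Fourier coefficients, hence so does its restriction to $\diam P$. Its value at the origin is $O(\log N)$. It follows that $\widehat{R_v}(\xi)\geq-O(\log N/N)$. There are at most $d$ archimedean places, which proves the lemma.
\end{proof}

We deduce that the integers $n_r$ are nearly all of the same size.

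\begin{proposition}\label{runge}
There is an absolute constant $C$ with the following property. If $\varphi(N)>Cd\log N$, then there is a real number $m\geq1/2$ such that $\log n_r\leq m+1/10$ for all $r\in G$, and $\log n_r\geq m-1/10$ for all but at most $d$ values of $r$. In particular, $N^{\varphi(N)/2-d}$ divides $c_E$.
\end{proposition}

\begin{proof}
Put $Y=\sum_vy_v$ and $F(a)=\frac12\sum_vy_vB_2(ab_v/N)$. Then $F+R$ vanishes at $a\neq0$ and equals $Y/12$ at $a=0$. Therefore
\begin{equation}\label{fourier}
\frac1{4\pi^2}\sum_vy_v\sum_{\substack{k\neq0\\ kb_v\equiv\xi\ (N)}}\frac1{k^2}=\widehat F(\xi)=\frac Y{12N}-\widehat R(\xi).
\end{equation}
For $r\in G$ let $W(r)=\sum_{b_v=\pm r}y_v$, the sum being over all places. If $\xi$ is a unit, the left side of \eqref{fourier} is $(4\pi^2)^{-1}\sum W(\xi/k)k^{-2}$, summed over $k\geq1$ prime to $N$. M\"obius inversion and Lemma \ref{rem} give
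\begin{equation}\label{equi}
\sum_{r\in G}|W(r)-Nm|\ll d\log N,\qquad m=\frac{\pi^2Y}{3N^2}\prod_{p\nmid N}(1-p^{-2})\geq\frac{2Y}{N^2}.
\end{equation}
By \eqref{nr} we have $W(r)\geq N\log n_r$, with equality unless $r$ is the position of $P$ at an archimedean place. This proves both inequalities for $\log n_r$ if $C$ is large.

If some $n_r$ is at least $2$, then $m\geq\log2-1/10>1/2$. Suppose instead that all $n_r$ equal $1$. Then $W(r)=0$ for at least $\varphi(N)/4$ values of $r$, so \eqref{equi} gives $Y/N\ll d\log N/\varphi(N)$. Take $\xi=b_v$ in \eqref{fourier}, for an archimedean place $v$. The left side is at least $y_v/4\pi^2>1/8$. The right side is at most $O(d\log N/\varphi(N))$, by Lemma \ref{rem}. This is a contradiction if $C$ is large.
\end{proof}

We turn to the modular curve $X=X_1(N)$, which classifies the pairs $(E,P)$; see \cite{dr,di} for the facts used here. It is smooth and proper over $\Z[1/N]$, and its cusps are \'etale over this ring. Let $x\in X(K)$ be our point, and write $\diam r(E,P)=(E,rP)$.

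Each cusp comes from a Tate curve $(\Gm/q^\Z,\zeta q^{b/N})$, and we call $b$ its position. For $r\in G$ there is exactly one cusp $C_r$ of position $\pm r$. It is rational, and the family $(\Gm/t^{N\Z},t^r)$ defines a local parameter $t$ at $C_r$.

\begin{lemma}\label{norm}
Let $g$ be a function on $X_{\overline\Q}$ with divisor $\sum_{r\in G}o_rC_r$ and with leading coefficient $\pm1$ at $C_1$. Then $g\in\Q(X)$ and $\Nm_{K/\Q}\,g(x)=\pm\prod_rn_r^{o_r}$.
\end{lemma}

\begin{proof}
A Galois conjugate of $g$ has the same divisor and the same leading coefficient, so $g\in\Q(X)$.

For an even function $\kappa:\Z/N\Z\to\Q$, let $\Phi\kappa(b)=\sum_a\kappa(a)B_2(ab/N)$. Then $\Phi\kappa(b)=N\pi^{-2}\sum_{k\geq1}\widehat\kappa(kb)k^{-2}$, so $\Phi$ is injective by M\"obius inversion, and hence bijective. Put $o_b=0$ for non-units $b$, and choose $\kappa$ with $\Phi\kappa(b)=2o_b/N$. The map $\Phi$ commutes with averaging over $(\Z/N\Z)^\times$, and $\sum_ro_r=0$. So $\kappa$ has sum zero on the elements of any given order. In particular $\kappa(0)=0$, and Lemma \ref{rem} gives
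\begin{equation}\label{kappa}
\sum_{a\neq0}\kappa(a)\lambda_v(aP)=o_{b_v}y_v/N\qquad(v\nmid\infty).
\end{equation}

Let $n=N+1$, let $\psi_n$ be the division polynomial and let $\Delta$ be the discriminant. The Siegel unit
$$g_a=\big(\Delta^{n^2-1}\psi_n(aP)^{-12}\big)^{1/(12(n^2-1))}\in\Q(X)^\times\otimes\Q$$
satisfies $-\log\|g_a(x)\|_v=\lambda_v(aP)$. This is the multiplication formula for $\lambda_v$ \cite[Exercise 6.4]{sil2}, since $n\cdot aP=aP$. So for $g'=\prod_ag_a^{\kappa(a)}$, the left side of \eqref{kappa} is $-\log\|g'(x)\|_v$.

This computation is local, and is valid for every non-cuspidal point of $X(\overline{\Q_p})$ and every prime $p$. Letting such a point tend to a cusp, we see that $g'$ has the same divisor as $g$, and that its leading coefficient at $C_1$ is a unit at every $p$. Thus $g=g'$ in $\Q(X)^\times\otimes\Q$. Now sum \eqref{kappa} over the finite places, and use \eqref{nr} and the product formula.
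\end{proof}

For $0\neq a\in\Z/N\Z$, let $s_a$ be Hecke's Eisenstein series of weight one attached to the point $aP$. We normalize it as follows. On a Tate curve with differential $du/u$, on which $aP$ is $u=\zeta q^\alpha$ with $0\leq\alpha<1$, its value is
$$2N\Big(\alpha-\frac12-\sum_{n\geq0}\frac{q^nu}{1-q^nu}+\sum_{n\geq1}\frac{q^n/u}{1-q^n/u}\Big).$$
Its expansion at $C_1$ has integer coefficients, and is $2N\widetilde s_{a/N}$ in the notation of \cite{bg}. By the $q$-expansion principle, $s_a$ is a section of the Hodge bundle $\underline\omega$ over $\Z[1/N]$.

We identify $\underline\omega^2$ with $\Omega^1_X(\text{cusps})$ over $\Z[1/N]$, so that $(du/u)^2$ corresponds to $dt/t$ at each $C_r$. From now on we represent $G$ by the integers $0<r<N/2$ prime to $N$. Then
$$\Res_{C_r}(s_as_{a'})=S_{a,r}S_{a',r},\qquad S_{a,r}=2NB_1(ar/N)\in\Z.$$

The next lemma is the deep input of the proof.

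\begin{lemma}\label{rankzero}
Let $J$ be the Jacobian of $X$, and let $\omega_0$ be the cuspidal component of a rational linear combination of the products $s_as_{a'}$. Then the $\ell$-adic abelian integral of $\omega_0$ vanishes on $J(\Q)$, for every prime $\ell$.
\end{lemma}

\begin{proof}
By the main theorem of \cite{bg}, $\omega_0$ is a linear combination of forms $f(n\tau)$, where $f$ is a newform of level dividing $N/n$ with $L(f,1)\neq0$. Such a form is pulled back from the abelian variety $A_f$ by a homomorphism $J\to A_f$ defined over $\Q$. Kato proved that $A_f(\Q)$ is finite when $L(f,1)\neq0$ \cite[Corollary 14.3]{kato}.
\end{proof}

When $N$ is composite, we need forms which vanish at the cusps whose position is neither zero nor a unit. We call these cusps \emph{intermediate}. Let $\mathcal X$ be the set of odd primitive characters modulo $N$, and put
$$f_c=\sum_{a\in(\Z/N\Z)^\times}\Big(\sum_{\chi\in\mathcal X}\chi(a)\Big)s_{ac}\qquad(c\in(\Z/N\Z)^\times).$$
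The coefficients are integers, since $\mathcal X$ is stable under Galois conjugation. Let $U_{c,r}$ be the constant term of $f_c$ on the curve $(\Gm/t^{N\Z},t^r)$. The matrices $S=(S_{a,r})$ and $U=(U_{c,r})$ have integer entries of absolute value at most $N^3$.

\begin{lemma}\label{matrices}
Put $\gamma=\#\mathcal X/\#G$.
\begin{itemize}
\item[(a)] Each $f_c$ vanishes at the intermediate cusps.
\item[(b)] The columns of $S$ are linearly independent.
\item[(c)] Among any $n$ columns of $U$, at least $\gamma n$ are linearly independent.
\item[(d)] If $N\not\equiv2\pmod4$ is large, then $\gamma\gg\varphi(N)/N$.
\end{itemize}
\end{lemma}

\begin{proof}
At a cusp of position $b\neq0$, the constant term of $f_c$ is
$$2N\sum_{\chi\in\mathcal X}\sum_a\chi(a)B_1(acb/N).$$
If $b$ is not a unit, then $B_1(acb/N)$ depends only on $a$ modulo a proper divisor of $N$. The inner sum then vanishes because $\chi$ is primitive. This proves (a).

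For (b), regard a relation between the columns as an odd function on $(\Z/N\Z)^\times$. The space of relations is invariant under translation, so it is spanned by characters. But for every odd character $\chi$ modulo $N$, primitive or not,
$$\sum_{a\neq0}\ee(-a/N)\sum_{r\in(\Z/N\Z)^\times}\chi(r)B_1(ar/N)=\frac i2\sum_{r\in(\Z/N\Z)^\times}\overline\chi(r)\cot\frac{\pi r}N=\frac{iN}\pi L(1,\overline\chi)\neq0.$$

For (c), we have $U_{c,r}=2N\sum_{\chi\in\mathcal X}\overline\chi(cr)B_{1,\chi}$, and the Bernoulli numbers $B_{1,\chi}$ are nonzero. So the row space of $U$ is spanned by the mutually orthogonal vectors $(\overline\chi(r))_r$ with $\chi\in\mathcal X$. Every diagonal entry of the orthogonal projection onto this space equals $\gamma$. A principal $n\times n$ submatrix of the projection has trace $\gamma n$ and eigenvalues in $[0,1]$, so its rank is at least $\gamma n$. Since $U$ has the same row space, (c) follows.

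Finally, the number of primitive characters is $N\prod_{p\|N}(1-2/p)\prod_{p^2\mid N}(1-1/p)^2$, which is $\gg\varphi(N)^2/N$ when $N\not\equiv2\pmod4$. The numbers of odd and of even ones differ by at most $2$. This gives (d).
\end{proof}

\section{Proof of Theorem \ref{wief}}

Fix a prime $\ell\nmid N$ and an embedding $\overline\Q\subset\overline{\Q_\ell}$, and normalize $\ord_\ell(\ell)=1$. Let $D=\sum_\sigma\sigma(x)$, where $\sigma$ runs over the $d$ embeddings of $K$ in $\overline\Q$. The Hecke correspondence $T_\ell$ sends $(E,P)$ to the sum of the pairs $(E/H,P\bmod H)$, over the subgroups $H$ of order $\ell$. Put
$$Z^+=T_\ell D,\qquad Z^-=D+\ell\diam\ell D,\qquad Z=Z^+-Z^-.$$
The divisors $Z^\pm$ are effective, rational over $\Q$, disjoint from the cusps and of degree
$$e=(\ell+1)d.$$

By the Eichler--Shimura relation, $T_\ell$ reduces modulo $\ell$ to the correspondence $\mathrm{Fr}+\ell\diam\ell\mathrm{Fr}^{-1}$ on $X(\overline{\F_\ell})$. The reduction of $D$ is fixed by the Frobenius map $\mathrm{Fr}$. Hence $Z^+$ and $Z^-$ have the same reduction, say $\sum_ie_i\overline{x}_i$, with distinct points $\overline{x}_i$ and $\sum_ie_i=e$.

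Let $\OO$ be the ring of Witt vectors of $\overline{\F_\ell}$. The completed local ring of $X_\OO$ at $\overline x_i$ is $\OO[[z]]$. If $\overline x_i$ is a cusp, we choose $z$ to vanish at the cusp that lifts it. Let $z^\pm_{i,1},\dots,z^\pm_{i,e_i}$ be the coordinates of the points of $Z^\pm$ in this residue disc.

Let $\omega$ be a differential with at most simple poles at the cusps and no other poles. Integrate its expansion on the $i$-th disc term by term, with $\int dz/z=\log_\ell z$, to obtain a function $\Omega_i$. Define
$$I(\omega)=\sum_i\sum_{\nu=1}^{e_i}\big(\Omega_i(z^+_{i,\nu})-\Omega_i(z^-_{i,\nu})\big).$$
If $\omega$ is holomorphic, then $I(\omega)$ is the $\ell$-adic abelian integral of $\omega$ at $[Z]\in J(\Q)$ \cite{col}. If $\omega=dg/g$ for a modular unit $g$, then $I(\omega)=\log_\ell g(Z)$.

We will compute the matrix
$$M=\big(I(f_cs_a)\big)_{c,a}$$
in two ways. Put $\delta_r=\log_\ell(n_r/n_{r/\ell})$, and let $\Lambda$ be the diagonal matrix with entries $\delta_r$.

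\begin{proposition}\label{global}
We have $M=(\ell-1)\,U\Lambda S^{\mathsf T}$.
\end{proposition}

\begin{proof}
Let $\omega=f_cs_a$. Its residue at $C_r$ is $U_{c,r}S_{a,r}$, so we must show that
\begin{equation}\label{recip}
I(\omega)=(\ell-1)\sum_{r\in G}\Res_{C_r}(\omega)\,\delta_r.
\end{equation}
By Lemma \ref{matrices}(a), $\omega$ is regular at the intermediate cusps. By the Manin--Drinfeld theorem, its Eisenstein component is therefore a linear combination of differentials $dg/g$, where $g$ is a modular unit over $\overline\Q$ with no zero or pole at an intermediate cusp. The cuspidal component contributes nothing to either side of \eqref{recip}, by Lemma \ref{rankzero}. So it is enough to prove \eqref{recip} for such a differential $dg/g$.

Define a modular unit $g^*$ by
$$g^*(y)=g\big(T_\ell y-y-\ell\diam\ell y\big),$$
so that $g(Z)=g^*(D)$. We determine its divisor. The correspondences $T_\ell$ and $\diam\ell$ preserve the set of intermediate cusps, so $g^*$ has no zero or pole there. Two kinds of cusps remain.

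\smallskip
\noindent\textsc{Case 1: the position is zero.}\\
Let $y=(\Gm/q^\Z,\zeta)$, and let $o(\zeta)$ be the order of $g$ at the corresponding cusp. Then
$$T_\ell y=(\Gm/q^{\ell\Z},\zeta^\ell)+\sum_{w^\ell=q}(\Gm/w^\Z,\zeta).$$
So the order of $g^*$ is $\ell o(\zeta^\ell)+o(\zeta)-o(\zeta)-\ell o(\zeta^\ell)=0$.

\smallskip
\noindent\textsc{Case 2: the position is a unit.}\\
Let $y=(\Gm/t^{N\Z},t^r)$, and let $\theta_rt^{o_r}$ be the leading term of $g$ at $C_r$. Then
$$T_\ell y=(\Gm/t^{\ell N\Z},t^{\ell r})+\sum_{w^\ell=t}(\Gm/w^{N\Z},w^{\ell r}).$$
The first point has parameter $t^\ell$ at $C_r$, and the others have parameter $w$ at $C_{\ell r}$. So the leading term of $g^*$ at $C_r$ is
$$\pm\frac{\theta_rt^{\ell o_r}\cdot\theta_{\ell r}^\ell t^{o_{\ell r}}}{\theta_rt^{o_r}\cdot\theta_{\ell r}^\ell t^{\ell o_{\ell r}}}=\pm t^{(\ell-1)(o_r-o_{\ell r})}.$$

\smallskip
Thus Lemma \ref{norm} applies to $g^*$, and gives
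$$I(dg/g)=\log_\ell g^*(D)=(\ell-1)\sum_r(o_r-o_{\ell r})\log_\ell n_r=(\ell-1)\sum_ro_r\delta_r.$$
This is \eqref{recip} for $dg/g$.
\end{proof}

\begin{proposition}\label{local}
Every $\rho\times\rho$ minor of $M$ has $\ell$-adic valuation at least
$$\frac{\rho^2}{2e}-\rho\,\frac{\log4e}{\log2}.$$
\end{proposition}

\begin{proof}
Trivialize $\underline\omega$ on the $i$-th disc. There we can write
$$f_cs_a=\Big(\sum_{j\geq0}A_{c,(i,j)}z^j\Big)\Big(\sum_{j'\geq0}A'_{a,(i,j')}z^{j'}\Big)\frac{dz}z,$$
where the coefficients lie in $\OO$, the first factor depends only on $c$, and the second only on $a$. On a non-cuspidal disc we may take $A'_{a,(i,0)}=0$.

It follows that $M=AHA'^{\mathsf T}$, where $H$ is block diagonal and its $i$-th block is the Hankel matrix $(\mu_{i,j+j'})_{j,j'\ge0}$ with
$$\mu_{i,n}=\frac1n\sum_\nu\big((z^+_{i,\nu})^n-(z^-_{i,\nu})^n\big)\qquad(n\geq1).$$
Here $\mu_{i,0}=\log_\ell\prod_\nu(z^+_{i,\nu}/z^-_{i,\nu})$ on a cuspidal disc, and $\mu_{i,0}=0$ otherwise.

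For each choice of sign, the $z^\pm_{i,\nu}$ are the roots of a polynomial of degree $e_i$ over $\OO$, and they have positive valuation. Since $\OO$ is unramified, $\ord_\ell z^\pm_{i,\nu}\geq1/e_i$ and $\mu_{i,0}\in\OO$. Put $L=\log(2e)/\log2$. For $n\geq1$ we have
$$\ord_\ell n\leq\frac{\log n}{\log2}\leq\frac n{2e}+L\leq\frac n{2e_i}+L.$$
Hence $\ord_\ell\mu_{i,n}\geq n/(2e_i)-L$ for all $n\geq0$.

Give the index $(i,j)$ the weight $j/e_i$. For each integer $n\geq0$, exactly $ne$ indices have weight less than $n$. So the $\nu$-th smallest weight is at least $\nu/e-1$, and any $\rho$ distinct indices have total weight at least $\rho^2/(2e)-\rho$.

Each entry of $H$ has valuation at least the mean of the weights of its row and column, minus $L$. So every $\rho\times\rho$ minor of $H$ has valuation at least $\rho^2/(2e)-\rho(L+1)$. The entries of $H$ tend to zero and $A,A'$ are integral. The Cauchy--Binet formula, applied to finite truncations, therefore gives the same bound for the minors of $M$.
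\end{proof}

\begin{proof}[Proof of Theorem \ref{wief}]
We may assume that $N$ is large and $e\leq N$, since otherwise the statement is trivial. The number of exceptions is the size of $\mathcal E=\{r\in G:\ord_\ell\delta_r<k\}$, which we may assume to be nonempty.

By Lemma \ref{matrices}(c), $U$ has an invertible $\rho\times\rho$ submatrix $U_0$ whose columns are indexed by a subset $\mathcal E_0\subseteq\mathcal E$, with $\rho\geq\gamma\#\mathcal E$. By Lemma \ref{matrices}(b), some $\#G$ rows of $S$ form an invertible matrix $S_0$. Let $M_0$ be the submatrix of $M$ in which $c$ runs over the rows of $U_0$ and $a$ over the rows of $S_0$.

By Proposition \ref{global}, the minor of $M_0(S_0^{\mathsf T})^{-1}$ with columns $\mathcal E_0$ equals
$$(\ell-1)^\rho\det U_0\prod_{r\in\mathcal E_0}\delta_r.$$
By Jacobi's identity, every minor of $S_0^{-1}$ is an integer divided by $\det S_0$. Both $\det S_0$ and $\det U_0$ are nonzero integers of absolute value at most $N^{4N}$, so their $\ell$-adic valuations are $O(N\log N)$. The Cauchy--Binet formula and Proposition \ref{local} now give
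$$\rho k\geq\sum_{r\in\mathcal E_0}\ord_\ell\delta_r\geq\frac{\rho^2}{2e}-O(N\log N).$$
Thus $\rho\ll ek+\sqrt{eN\log N}$. Since $\#\mathcal E\leq\rho/\gamma$, the theorem follows from Lemma \ref{matrices}(d).
\end{proof}

\section{The height of an elliptic curve with a point of large order}

Theorem \ref{wief} says nothing about those $r$ for which $n_r=n_{\ell r}$. We first show that a small prime $\ell$ can be chosen for which this often fails.

\begin{lemma}\label{expand}
Let $0<\varepsilon<1$. Suppose that $d\leq2N^{1-\varepsilon}$ and that $N$ is large enough in terms of $\varepsilon$. Then there is a prime $\ell\leq N^{\varepsilon/10}$, not dividing $N$, such that
$$\#\{r\in G:\ n_r\neq n_{\ell r},\ \ \ell\nmid n_rn_{\ell r}\}\gg_\varepsilon\varphi(N).$$
\end{lemma}

\begin{proof}
A rational prime has at most $d$ places above it, and each place has at most one type. So a rational prime divides at most $d$ of the integers $n_r$. In particular, each value greater than $1$ is taken by at most $d$ of them. By Proposition \ref{runge}, the same is true of the value $1$.

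Let $s=\lceil10/\varepsilon\rceil$, and let $\mathcal P$ be the set of primes $\ell\leq(N/2)^{1/s}$ not dividing $N$. Let $\mathcal B$ be the set of products of $s$ distinct elements of $\mathcal P$. These products are at most $N/2$, so they are distinct in $G$. By Chebyshev's estimate, $\#\mathcal B\gg_\varepsilon N/(\log N)^s$, and hence $\#\mathcal B\geq2d$.

For each $r$ we therefore have $n_r\neq n_{br}$ for at least half of the $b\in\mathcal B$. So there is one $b=\ell_1\cdots\ell_s$ with $n_r\neq n_{br}$ for at least half of the $r\in G$. Passing from $r$ to $br$ one prime at a time, we find $\ell\in\{\ell_1,\dots,\ell_s\}$ with $n_r\neq n_{\ell r}$ for at least $\#G/(2s)$ values of $r$. At most $2d$ of these have $\ell\mid n_rn_{\ell r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $P$ by $2P$ if necessary, we may assume that $N\not\equiv2\pmod4$ and $d\leq2N^{1-\varepsilon}$. Let $m\geq1/2$ be as in Proposition \ref{runge}, and let $\ell$ be as in Lemma \ref{expand}.

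For each $r$ counted in that lemma, $n_r^{2(\ell-1)}-n_{\ell r}^{2(\ell-1)}$ is a nonzero integer. Both of its terms are congruent to $1$ modulo $\ell$, and modulo $8$ if $\ell=2$. Hence
$$\ord_\ell\log_\ell\frac{n_r}{n_{\ell r}}\leq\ord_\ell\big(n_r^{2(\ell-1)}-n_{\ell r}^{2(\ell-1)}\big)\leq\frac{2(\ell-1)(m+1/10)}{\log\ell}<4\ell m.$$
So all these $r$ are exceptions in Theorem \ref{wief} for $k=\lceil4\ell m\rceil$, and we obtain
$$\frac{\varphi(N)^2}N\ll_\varepsilon\ell^2dm+\sqrt{\ell dN\log N}.$$
The left side is $\gg N/(\log N)^2$, while the last term is $O_\varepsilon(N^{1-\varepsilon/3})$. Since $\ell\leq N^{\varepsilon/10}$, it follows that $m\gg_\varepsilon N^{1-\varepsilon/2}/d$.

By \eqref{nr} and Proposition \ref{runge},
$$\log\Nm\dd=\sum_{v\nmid\infty}y_v\geq N\sum_{r\in G}\log n_r\gg N\varphi(N)m\gg_\varepsilon\frac{N^{3-\varepsilon}}d.$$
This is the first statement. It shows that $N$ is bounded in terms of $\varepsilon$, or $N<d^{1/(1-\varepsilon)}$, or $N\ll_\varepsilon(d\log\Nm\dd)^{1/(3-\varepsilon)}$. The second statement follows on decreasing $\varepsilon$, since $\log\Nm\dd\leq dh$.
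\end{proof}

\begin{remark}
Proposition \ref{runge} alone gives $\log\Nm\dd\gg N\varphi(N)$. Over function fields this order of growth is essentially the truth: for the universal curve over $X_1(N)$, the $j$-invariant has fewer than $N^2$ poles, counted with multiplicity. The further factor $N/d$ in Theorem \ref{main} is arithmetic, and it comes from the finiteness of the groups $A_f(\Q)$ in Lemma \ref{rankzero}.
\end{remark}

\end{document}
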